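# Parallel chords and the equality problem for Bajraktarević and Cauchy means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two Bajraktarević means are equal, and when two Cauchy means are equal, for any fixed number of variables. We also prove that a mean belonging to both classes is quasiarithmetic. Nothing is assumed beyond the definitions of the means. In two variables, the first problem was previously solved only for $C^1$ generators and the last only for $C^8$ generators. All the results follow from one rigidity theorem: a nondegenerate pair of continuous plane curves is determined up to an affine map by knowing which of its chords are parallel, unless the curves lie on a conic.

## 1. Introduction

Let $I$ be an open interval and $n\ge2$. A continuous strictly monotone $\varphi:I\to\mathbb R$ generates the *quasiarithmetic mean* $\mathcal A_\varphi=\varphi^{-1}\big(\frac1n\sum\varphi(x_i)\big)$. Two classical generalizations are generated by a curve $\gamma=(\gamma_1,\gamma_2):I\to\mathbb R^2$.

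If $\gamma$ is continuous, $\gamma_1>0$ and $\gamma_2/\gamma_1$ is strictly monotone, the *Bajraktarević mean* [3] is
$$\mathcal B_\gamma(x_1,\dots,x_n)=\Big(\frac{\gamma_2}{\gamma_1}\Big)^{-1}\bigg(\frac{\sum\gamma_2(x_i)}{\sum\gamma_1(x_i)}\bigg).$$
If $\gamma$ is $n-1$ times differentiable, $\gamma_1^{(n-1)}$ has no zero and $\gamma_2^{(n-1)}/\gamma_1^{(n-1)}$ is injective, the *Cauchy mean* is
$$\mathcal C_\gamma(x_1,\dots,x_n)=\bigg(\frac{\gamma_2^{(n-1)}}{\gamma_1^{(n-1)}}\bigg)^{-1}\bigg(\frac{\gamma_2[x_1,\dots,x_n]}{\gamma_1[x_1,\dots,x_n]}\bigg).$$
Brackets denote divided differences, with the usual convention for repeated nodes.

### Previous results

Kiss and Páles [6] solved $\mathcal C_\gamma=\mathcal A_\varphi$ for $n=2$ with no extra regularity. The best known results on the general equality problems are as follows.

- **$\mathcal B=\mathcal B$, $n=2$.** Losonczi [7] solved this for $C^6$ generators and found 32 exceptional families; see also [10]. Weakening the smoothness is among the open problems listed by Páles [12]. Páles and Zakaria [14] reached $C^1$ generators with $(\gamma_2/\gamma_1)'\ne0$, and suggested that differentiability might be unnecessary.
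- **$\mathcal B=\mathcal C$, $n=2$.** Alzer and Ruscheweyh [2] proved that the Gini and Stolarsky families intersect in the power means. Páles and Zakaria [13] solved the general problem for $C^8$ generators.
- **Nonsymmetric Bajraktarević means.** Grünwald and Páles [5] solved the equality problem using up to three derivatives. Páles and Zakaria [15] reduced this to one.
- **$\mathcal C=\mathcal C$.** Losonczi [8, 9] solved this under higher differentiability assumptions. Matkowski [11] removed them for $n=2$.

### Results

Let $\mathsf c_\lambda,\mathsf s_\lambda$ be the solutions of $y''=\lambda y$ with initial data $(1,0)$ and $(0,1)$ at $0$. Put $e_\lambda=(\mathsf c_\lambda,\mathsf s_\lambda)$ and $E_\lambda(t)=\int_0^te_\lambda$. Write $\gamma\sim\Gamma$ if $\Gamma$ is the image of $\gamma$ under an invertible linear map, and $\gamma\approx\Gamma$ if it is the image under an invertible affine map.

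**Theorem 1.** *Let $n=2$, and let $\gamma,\Gamma$ be generators of the indicated types.*

*(a) $\mathcal B_\gamma=\mathcal B_\Gamma$ if and only if either $\gamma\sim\Gamma$, or $\gamma\sim e_\lambda\circ\varphi$ and $\Gamma\sim e_\nu\circ\varphi$ for some $\lambda,\nu,\varphi$.*

*(b) $\mathcal B_\gamma=\mathcal C_\Gamma$ if and only if $\gamma\sim e_\lambda\circ\varphi$ and $\Gamma\approx E_\nu\circ\varphi$ for some $\lambda,\nu,\varphi$.*

*(c) $\mathcal C_\gamma=\mathcal C_\Gamma$ if and only if either $\gamma\approx\Gamma$, or $\gamma\approx E_\lambda\circ\varphi$ and $\Gamma\approx E_\nu\circ\varphi$ for some $\lambda,\nu,\varphi$.*

*Here $\lambda,\nu\in\mathbb R$ and $\varphi$ is continuous and strictly monotone. Whenever $\varphi$ occurs, the common mean is $\mathcal A_\varphi$.*

For continuous strictly monotone $f$ and continuous positive weights $p_1,\dots,p_n$ on $I$, put
$$\mathcal B_{f,p}(x_1,\dots,x_n)=f^{-1}\bigg(\frac{\sum p_i(x_i)f(x_i)}{\sum p_i(x_i)}\bigg).$$

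**Theorem 2.** *Let $n\geq2$, and exclude the case $n=2$, $p_1=p_2$, $q_1=q_2$, which is Theorem 1(a). Then $\mathcal B_{f,p}=\mathcal B_{g,q}$ if and only if some $S\in GL_2(\mathbb R)$ satisfies $(q_i,q_ig)=S(p_i,p_if)$ for all $i$.*

**Theorem 3.** *Let $n\ge3$.*

*(a) $\mathcal C_\gamma=\mathcal C_\Gamma$ if and only if $\gamma^{(n-1)}\sim\Gamma^{(n-1)}$.*

*(b) If $\mathcal B_\gamma=\mathcal C_\Gamma$, then this mean is quasiarithmetic.*

These theorems come from one geometric statement. Let $X,Y$ be nondegenerate intervals. Call a pair of continuous curves $a:X\to\mathbb R^2$, $b:Y\to\mathbb R^2$ *admissible* if $a_1(x)\ne b_1(y)$ for all $x,y$, and the chord slope
$$m(x,y)=\frac{a_2(x)-b_2(y)}{a_1(x)-b_1(y)}$$
satisfies

> (N) none of the functions $m(x,\cdot)$ and $m(\cdot,y)$ is constant.

The curves need not be injective or rectifiable, and $m$ need not be monotone in either variable. A *conic* is the zero set of a nonzero polynomial of degree at most two.

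**Theorem A.** *Let $(a,b)$ and $(A,B)$ be admissible pairs on $X,Y$, with chord slopes $m$ and $M$. Suppose that $M=h\circ m$ for an injective function $h$. Then at least one of the following holds.*

*(i) There is an invertible affine map $T$ with $A=T\circ a$ and $B=T\circ b$.*

*(ii) The set $a(X)\cup b(Y)$ lies on a conic, and so does $A(X)\cup B(Y)$.*

Section 6 lists all solutions in case (ii).

**What is new.** Theorems A, 1(a), 1(b), 2 and 3 are new in this generality. Theorem 1(a) settles the question left open in [14]. Theorem 1(c) is known, and is included because the same argument gives it. The equality problem of [6] is the case $\gamma=(1,\varphi)$ of Theorem 1(b). Discontinuous generators are not considered here.

**Related ideas.** The smooth, local, transversal case of Theorem A is projectively dual to a theorem of Bol [4] on linear 3-webs containing a pencil, which is a special case of Gronwall's conjecture; see the account in [1]. This link with means seems not to have been used before. We do not rely on Bol's theorem, since Section 5 gives a direct proof. The idea in Section 4 of eliminating $h'$ to obtain a differential equation appears in [14]. The passage from continuous to differentiable curves rests on a zigzag argument (Lemma 5) and a rank argument (Lemma 6).

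## 2. Propagation of affine equivalence

In Sections 2–5 we assume the hypotheses of Theorem A. Let $Z=m(X\times Y)$, a nondegenerate interval with interior $Z^\circ$.

On a compact rectangle, $m$ is a quotient map onto its image, so $h$ is continuous on that image. Every compact subinterval of $Z$ lies in such an image. Hence $h$ is continuous and strictly monotone. Put
$$\ell(x,y)=a_1(x)-b_1(y),\qquad L(x,y)=A_1(x)-B_1(y).$$
After reflections in the coordinate axes, we may assume that $\ell>0$, $L>0$ and $h$ is increasing.

**Lemma 4.** *Suppose that $m(x_0,\cdot)$ is nonconstant on an interval $Y'\subset Y$, and that an affine map $T$ satisfies $A(x_0)=Ta(x_0)$ and $B=Tb$ on $Y'$. Then (i) holds.*

*Proof.* The map $T$ is invertible, because $A(x_0)$ and $B(Y')$ do not lie on one line. Let $X_0$ be the component of $\{A=Ta\}$ containing $x_0$, and $Y_0$ the component of $\{B=Tb\}$ containing $Y'$. These are relatively closed intervals, and $Z_0=m(X_0\times Y_0)$ is a nondegenerate interval. For $z\in Z_0$, the map $T$ takes lines of slope $z$ to lines of slope $h(z)$.

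We claim that if $x_1\in X_0$ and $m(x_1,\cdot)$ is nonconstant on $Y_0$, then $x_1$ is interior to $X_0$ relative to $X$. Choose $y',y''\in Y_0$ such that $m(x_1,y')$ and $m(x_1,y'')$ are distinct interior points of $Z_0$. This remains true with $x_1$ replaced by any nearby $x$. Both $A(x)$ and $Ta(x)$ lie on the line through $B(y')$ of slope $h(m(x,y'))$, and on the corresponding line through $B(y'')$. The two slopes differ, so $A(x)=Ta(x)$. This proves the claim, which also holds with the two variables exchanged.

Suppose $X_0\ne X$, and let $x_1$ be a relative boundary point of $X_0$. By the claim, $m(x_1,\cdot)$ is constant on $Y_0$, so $Y_0\neq Y$ by (N). At a relative boundary point $y_1$ of $Y_0$, the function $m(\cdot,y_1)$ is constant on $X_0$. The line through $a(x_1)$ and $b(y_1)$ therefore contains both $b(Y_0)$ and $a(X_0)$. Then $Z_0$ is a point, a contradiction. Thus $X_0=X$, and likewise $Y_0=Y$. ∎

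## 3. The function $h$ is continuously differentiable

For $z\in Z$ put
$$a^z=a_2-za_1,\quad b^z=b_2-zb_1,\quad A^z=A_2-h(z)A_1,\quad B^z=B_2-h(z)B_1.$$
Thus $a^z(x)$ is the intercept of the line of slope $z$ through $a(x)$. At every $(x,y)$,
$$a^z(x)-b^z(y)=(m-z)\,\ell,\qquad A^z(x)-B^z(y)=(h(m)-h(z))\,L. \tag{1}$$
In particular, these two differences have the same sign.

Let $\pi(x,y)=(z,u)$ be the slope and intercept of the line through $a(x)$ and $b(y)$. Equivalently, $a^z(x)=u=b^z(y)$. On the image of $\pi$ define
$$U(z,u)=A^z(x)=B^z(y)\qquad\text{whenever }a^z(x)=u=b^z(y). \tag{2}$$
By the sign property, $U$ is well defined and strictly increasing in $u$. Since $U\circ\pi$ is continuous, $U$ is continuous on the $\pi$-image of each compact rectangle.

**Lemma 5.** *The function $h$ is $C^1$ on $Z^\circ$, and $h'>0$ there.*

*Proof.* Fix $z_0\in Z^\circ$ and $\varepsilon>0$. The function $a^{z_0}$ is nonconstant, since otherwise $m(\cdot,y)\equiv z_0$ for some $y$. Likewise $b^{z_0}$ is nonconstant. As $a^{z_0}(x)-b^{z_0}(y)$ takes both signs, the intervals $a^{z_0}(X)$ and $b^{z_0}(Y)$ overlap in a nondegenerate interval.

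Cover $X\times Y$ by countably many compact rectangles on each of which $\max(L/\ell)\le(1+\varepsilon)\min(L/\ell)$. For one of them, say $X'\times Y'$, the interval $a^{z_0}(X')\cap b^{z_0}(Y')$ is nondegenerate. Choose $u_-<u_+$ in its interior, and let $c=\min_{X'\times Y'}L/\ell$. By the intermediate value theorem, $\Omega=\pi(X'\times Y')$ contains a neighbourhood of $\{z_0\}\times[u_-,u_+]$.

Let $z<z'$ be close to $z_0$. We zigzag between the two curves along lines of slopes $z$ and $z'$. Start with $u_0=u_-$. Given $u_j\in[u_-,u_+)$, choose $y_j\in Y'$ with $b^z(y_j)=u_j$. Since $b^{z'}(y_j)=u_j+O(z'-z)$ uniformly, the point $(z',b^{z'}(y_j))$ lies in $\Omega$. So we can choose $x_j\in X'$ with $a^{z'}(x_j)=b^{z'}(y_j)$. Put $u_{j+1}=a^z(x_j)$.

We have $m(x_j,y_j)=z'$, so (1) gives
$$u_{j+1}-u_j=(z'-z)\,\ell(x_j,y_j).$$
In particular $(z,u_{j+1})\in\Omega$, and (1) and (2) give
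$$U(z,u_{j+1})-U(z,u_j)=(h(z')-h(z))\,L(x_j,y_j).$$
The steps are comparable to $z'-z$. Hence there is a first $N$ with $u_N\ge u_+$, and $u_N=u_++O(z'-z)$. Summing over $j<N$ yields
$$c\,\frac{h(z')-h(z)}{z'-z}\le\frac{U(z,u_N)-U(z,u_-)}{u_N-u_-}\le(1+\varepsilon)\,c\,\frac{h(z')-h(z)}{z'-z}.$$

As $z,z'\to z_0$, the middle term tends to $(U(z_0,u_+)-U(z_0,u_-))/(u_+-u_-)>0$. So the upper and lower limits of the difference quotient of $h$ are finite and positive, and their ratio is at most $1+\varepsilon$. Since $\varepsilon$ is arbitrary, the quotient has a finite positive limit as both $z$ and $z'$ tend to $z_0$. This holds for every $z_0\in Z^\circ$, so $h'$ exists and is positive and continuous there. ∎

## 4. If (i) fails, the curves are analytic

In Sections 4 and 5 we assume that (i) fails. Consider the curves $\alpha=(a,A)$ and $\beta=(b,B)$ in $\mathbb R^4$. The function
$$H(v,V)=V_2/V_1-h(v_2/v_1)\qquad(v,V\in\mathbb R^2)$$
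is $C^1$ where $v_1V_1\ne0$ and $v_2/v_1\in Z^\circ$. By hypothesis, $H(\alpha(x)-\beta(y))=0$.

When $m(x,y)\in Z^\circ$, the differential of $H$ at $(v,V)=\alpha(x)-\beta(y)$ is a nonzero multiple of the linear form
$$\omega_{x,y}(e,f)=\det(V,f)-K\det(v,e),\qquad K=K(x,y)=h'(m)\,L^2/\ell^2>0.$$

**Lemma 6.** *Suppose that on an interval $Y'$ the function $m(x,\cdot)$ is nonconstant and takes values in $Z^\circ$. Then the forms $\omega_{x,y}$, $y\in Y'$, span a space of dimension at least three.*

*Proof.* Otherwise they all vanish on a two-dimensional subspace $\Pi$. As $y$ varies, each of $v$ and $V$ takes two nonparallel values. So $\Pi$ contains no nonzero vector of the form $(e,0)$ or $(0,f)$, and is the graph of some $S\in GL_2(\mathbb R)$. Thus
$$\det(V,Se)=K\det(v,e)\qquad(e\in\mathbb R^2,\ y\in Y').$$
Taking $e=v$ gives $V=\lambda Sv$ for some $\lambda=\lambda(y)\ne0$. Substituting back gives $K=\lambda\det S$.

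On the nondegenerate interval $m(x,Y')$, the function $h$ is therefore the fractional linear map induced by $S$. Its derivative at $v_2/v_1$ is $\det S\cdot v_1^2/(Sv)_1^2$. The definition of $K$ now gives $K=\lambda^2\det S$, so $\lambda=1$. Hence $A(x)-B(y)=S(a(x)-b(y))$ on $Y'$. Lemma 4 gives (i), a contradiction. ∎

**Lemma 7.** *The sets $\alpha(X)$ and $\beta(Y)$ are images of real-analytic unit-speed curves defined on intervals.*

*Proof.* **Step 1: $C^1$ regularity.** Fix $x$. The relatively open set $\{y:m(x,y)\in Z^\circ\}$ has countably many components, and by (N) its image under $m(x,\cdot)$ is uncountable. So Lemma 6 applies to one of these components. Choose $y_1,y_2,y_3$ for which the forms $\omega_{x,y_j}$ are independent. By the implicit function theorem, the equations $H(w-\beta(y_j))=0$ define an embedded $C^1$ arc $J$ in a neighbourhood of $\alpha(x)$. This arc contains every point of $\alpha(X)$ in that neighbourhood.

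The set $\alpha(X)$ is connected and is not a point. If a point of $J\cap\alpha(X)$ lies between two points of $J\setminus\alpha(X)$, then the part of $\alpha(X)$ between them is open and closed in $\alpha(X)$, so $\alpha(X)$ is a subarc of $J$. Otherwise $J\setminus\alpha(X)$ is connected or empty. In either case $J\cap\alpha(X)$ is a union of at most two nondegenerate subarcs.

Thus $\alpha(X)$ is a connected one-dimensional $C^1$ submanifold, possibly with boundary. The same holds for $\beta(Y)$. The hypotheses of Theorem A and both its alternatives depend only on these two sets. We may therefore reparametrize, and assume that $\alpha$ and $\beta$ are unit-speed $C^1$ curves on intervals.

**Step 2: analyticity.** Whenever $m(x,y)\in Z^\circ$, differentiating $H(\alpha(x)-\beta(y))=0$ gives
$$\omega_{x,y}(\alpha'(x))=0,\qquad\omega_{x,y}(\beta'(y))=0. \tag{3}$$
Fix $x_0$. By (N), there is an open interval $Y'$ on which $m_y(x_0,\cdot)=-\det(v,b')/\ell^2$ does not vanish. Its image under $m(x_0,\cdot)$ lies in $Z^\circ$. By Lemma 6, choose $y_1,y_2,y_3\in Y'$ for which the forms $\omega_{x_0,y_j}$ are independent. For $x$ near $x_0$, the second equation in (3) gives
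$$K(x,y_j)=\frac{\det\big(A(x)-B(y_j),\,B'(y_j)\big)}{\det\big(a(x)-b(y_j),\,b'(y_j)\big)}.$$
So the coefficients of the forms $\omega_{x,y_j}$ are rational functions of the point $\alpha(x)$, regular at $\alpha(x_0)$. Their common kernel defines an analytic line field near $\alpha(x_0)$. By the first equation in (3), $\alpha'=W(\alpha)$ near $x_0$ for an analytic unit vector field $W$. Hence $\alpha$ is analytic. The same argument applies to $\beta$. ∎

## 5. The analytic case

We use the parametrizations of Lemma 7. Call an interior point of $X\times Y$ *regular* if $m_xm_y\neq0$ there. Regular points exist by (N) and analyticity. Steps 1 and 2 below hold near every regular point.

**Step 1: a quadratic identity.** At $z=m(x,y)$ we have $(a^z)'=\ell m_x$ and $(b^z)'=-\ell m_y$. So near a regular point, $\pi$ has an analytic inverse $x=x(z,u)$, $y=y(z,u)$, defined on a small rectangle. The functions $h$ and $U$ are analytic there.

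Put $s=-a_1(x)$ and $t=-b_1(y)$, so that $t-s=\ell>0$. Differentiating $a^z(x)=u=b^z(y)$ shows that $D_s=\partial_z+s\partial_u$ annihilates $x$, and that $D_t=\partial_z+t\partial_u$ annihilates $y$. In particular,
$$s_z+ss_u=0,\qquad t_z+tt_u=0. \tag{4}$$
By (2), $D_sU=-h'A_1(x)$ and $D_tU=-h'B_1(y)$. Subtracting gives $U_u=h'L/\ell>0$.

With $\kappa=h''/h'$ we also get $D_s^2U=\kappa D_sU$ and $D_t^2U=\kappa D_tU$. By (4), this says that $s$ and $t$ are roots of the polynomial in $r$ on the left below. Since $s\ne t$,
$$U_{uu}r^2+(2U_{zu}-\kappa U_u)\,r+(U_{zz}-\kappa U_z)=U_{uu}\,(r-s)(r-t). \tag{5}$$

We claim that $U_{uu}\not\equiv0$. Otherwise $U=P(z)u+P_0(z)$, and (5) gives
$$2P'=\kappa P,\qquad P''=\kappa P',\qquad P_0''=\kappa P_0'.$$
Then $P$, $zP$ and $P_0$ all solve $w''=\kappa w'$, so they are linear combinations of $1$ and $h$. Hence there is an affine map $T=(T_1,T_2)$ with
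$$P(z)(\eta-z\xi)+P_0(z)=T_2(\xi,\eta)-h(z)T_1(\xi,\eta)\qquad\text{for all }(\xi,\eta)\in\mathbb R^2.$$
Take $(\xi,\eta)=a(x)$ or $b(y)$, let $z$ vary, and compare with (2). We obtain $A=Ta$ and $B=Tb$ near the regular point. Lemma 4 then gives (i), a contradiction.

**Step 2: a first integral.** Put
$$\sigma=\frac{s+t}2,\qquad\delta=\frac{t-s}2>0,\qquad \zeta=\sqrt{h'},\qquad k=\frac{U_u}{\zeta}>0.$$
Equations (4) become
$$\sigma_z+\sigma\sigma_u+\delta\delta_u=0,\qquad\delta_z+(\sigma\delta)_u=0. \tag{6}$$
Compare the coefficients of $r$ in (5). Then compare the constant terms and differentiate in $u$. Since $\kappa=2\zeta'/\zeta$, the two results are
$$k_z+\sigma k_u=0,\qquad k_{zz}+\rho(z)k=\big((\sigma^2-\delta^2)k_u\big)_u,$$
where $\rho=\zeta''/\zeta-2(\zeta'/\zeta)^2$. The first equation and (6) give $k_{zz}=(\sigma^2k_u)_u+\delta\delta_uk_u$. The second therefore reduces to
$$\delta^{-1}(\delta^3k_u)_u=-\rho(z)k. \tag{7}$$

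System (6) is a system of one-dimensional gas dynamics, and we pass to its Lagrangian coordinates. By (6) there is a function $\mu$ with
$$d\mu=\delta\,du-\sigma\delta\,dz.$$
In the coordinates $(z,\mu)$, the coordinate vector fields are $D=\partial_z+\sigma\partial_u$ and $\partial_\mu=\delta^{-1}\partial_u$. Since $Dk=0$, Step 1 gives
$$k=k(\mu),\qquad U_{uu}=\zeta\,\delta\,k'(\mu),\qquad k'\not\equiv0. \tag{8}$$
Equation (7) reads $(\delta^4k')_\mu=-\rho k$. If $\tau$ is a primitive of $k$, then for some analytic function $c$,
$$\delta^4k'(\mu)=c(z)-\rho(z)\tau(\mu). \tag{9}$$
Finally, (6) reads $D\sigma=-\frac13(\delta^3)_\mu$ and $D(\delta^{-1})=\sigma_\mu$. Hence
$$D^2(\delta^{-1})+\tfrac13(\delta^3)_{\mu\mu}=0. \tag{10}$$

**Step 3: separation of variables.** We show that on some open set $\delta$ is a function of $z$ times a function of $\mu$. Restrict to a rectangle in $(z,\mu)$ on which $k'\ne0$. If $\rho\equiv0$, the assertion follows from (9). Otherwise shrink the rectangle so that $\rho\ne0$. After changing the sign of $\tau$ if necessary, (9) gives
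$$\delta=f(z)g(\mu)R^{1/4},\qquad R=\theta(z)+\tau(\mu)>0,$$
with analytic $f,g,\theta$, where $f,g>0$ and $\tau'\ne0$. It remains to show that $\theta$ is constant.

Suppose not, and shrink again so that $\theta'\ne0$. Substitute into (10) and multiply by $gf^{-3}R^{9/4}$. The result has the form
$$c_0(z)+c_1(z)R+c_2(z)R^2=d_1(\mu)R+d_2(\mu)R^2+d_3(\mu)R^3,\qquad c_0=\frac{5\,\theta'^2}{16f^4}\ne0. \tag{11}$$
Use $(\theta,\tau)$ as coordinates. The left side of (11) is a polynomial of degree at most two in $\tau$, and the right side is a polynomial in $\theta$. Lagrange interpolation at three values of $\tau$ shows that their common value is the restriction of a polynomial $F(\theta,\tau)$.

For each $\tau$ in an interval, $F(\cdot,\tau)$ equals the right side of (11) as a polynomial in $\theta$, so $F(-\tau,\tau)=0$. Thus $F$ vanishes on the whole line $\theta+\tau=0$. For each $\theta$ in an interval, $F(\theta,\cdot)$ equals the left side as a polynomial in $\tau$, so $F(\theta,-\theta)=c_0\ne0$. This contradiction proves the assertion.

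**Step 4: the conic.** By (6) and Step 3, $\sigma_u=-D\delta/\delta$ depends only on $z$ on some open set. So $\sigma$ is affine in $u$ there. Since $(\delta^2)_u=-2(\sigma_z+\sigma\sigma_u)$, the function $\delta^2$ is a polynomial of degree at most two in $u$.

Fix a value $z_1$ of $z$ in this set, and extend $\sigma(z_1,\cdot)$ and $\delta^2(z_1,\cdot)$ as polynomials. The equation
$$\big(\xi+\sigma(z_1,\eta-z_1\xi)\big)^2=\delta^2(z_1,\eta-z_1\xi)$$
defines a conic in the $(\xi,\eta)$-plane. It contains $a(x(z_1,u))$ and $b(y(z_1,u))$ for all $u$ in an interval. Since $x_u,y_u\ne0$ and $a,b$ are analytic, it contains $a(X)\cup b(Y)$.

Exchanging the two pairs gives the same conclusion for $(A,B)$. This proves Theorem A. ∎

## 6. The exceptional pairs

Let an admissible pair lie on a conic. By (N), no line contains one of the curves together with a point of the other. So the conic is an ellipse, a parabola, a hyperbola or two distinct lines.

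In the last case, the curves are disjoint, so one of them misses the intersection point of the lines, if there is one. That curve lies in one line. The other curve avoids this line, and so lies in the second.

Up to an invertible affine map, the pair is therefore in the following list, where $\varphi=\varphi(x)$ and $\psi=\psi(y)$ are continuous.

| $a$ | $b$ | chord direction |
|---|---|---|
| $(\cos\varphi,\sin\varphi)$ | $(\cos\psi,\sin\psi)$ | $(-\sin\frac{\varphi+\psi}2,\cos\frac{\varphi+\psi}2)$ |
| $(\varphi,\varphi^2)$ | $(\psi,\psi^2)$ | $(1,\varphi+\psi)$ |
| $(e^\varphi,e^{-\varphi})$ | $\pm(e^\psi,e^{-\psi})$ | $(e^{\varphi+\psi},\mp1)$ |
| $(e^\varphi,0)$ | $(0,e^{-\psi})$ | $(e^{\varphi+\psi},-1)$ |
| $(1,\varphi)$ | $(0,-\psi)$ | $(1,\varphi+\psi)$ |

In each case $m$ is a continuous, locally injective, and hence strictly monotone function of $\varphi+\psi$. So two such pairs, with parameters $(\varphi,\psi)$ and $(\tilde\varphi,\tilde\psi)$, satisfy the hypothesis of Theorem A exactly when $\tilde\varphi+\tilde\psi$ is a continuous injective function of $\varphi+\psi$. By the classical solution of Pexider's equation on a rectangle, this means
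$$\tilde\varphi=c\varphi+c_1,\qquad\tilde\psi=c\psi+c_2 \tag{12}$$
for constants $c\neq0$, $c_1$, $c_2$. This describes all solutions in case (ii).

Call a continuous $\gamma:I\to\mathbb R^2$ a *convex arc* if $\gamma_1$ is injective and no three points of $\gamma$ are collinear.

**Corollary 8.** *Suppose that the chord slopes of two convex arcs $\gamma,\Gamma$ satisfy $M(x,y)=h(m(x,y))$ for $x\ne y$, with $h$ injective. Then either $\gamma\approx\Gamma$, or $\gamma\approx E_\lambda\circ\varphi$ and $\Gamma\approx E_\nu\circ\varphi$ with $\lambda\ne\nu$ and $\varphi$ continuous and strictly monotone.*

*Proof.* Fix $t\in I$, and put $X=I\cap(-\infty,t)$ and $Y=I\cap(t,\infty)$. The pairs $(\gamma|_X,\gamma|_Y)$ and $(\Gamma|_X,\Gamma|_Y)$ are admissible, so Theorem A applies. Both of its alternatives extend to $t$ by continuity. Alternative (i) gives $\gamma\approx\Gamma$.

In case (ii), both conics are nondegenerate, since no three points of either arc are collinear. The curves $E_{-1},E_0,E_1$ parametrize an ellipse, a parabola and a branch of a hyperbola. So $\gamma\approx E_\lambda\circ\varphi$ and $\Gamma\approx E_\nu\circ\tilde\varphi$, with $\varphi,\tilde\varphi$ continuous and injective.

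By (12) and continuity at $t$, we have $\tilde\varphi=c\varphi+c_1$ on $I$. Since $E_\nu(c\,\cdot+c_1)\approx E_{c^2\nu}$, we may take $\tilde\varphi=\varphi$ after renaming $\nu$. If then $\lambda=\nu$, we have $\gamma\approx\Gamma$. ∎

## 7. The equality problems

Each of our means has the form $F^{-1}(\text{a slope})$ with $F$ injective. Equality of two means therefore makes one slope an injective function of the other. We will use the identities
$$e_\lambda(w+r)+e_\lambda(w-r)=2\mathsf c_\lambda(r)e_\lambda(w),\qquad E_\lambda(w+r)-E_\lambda(w-r)=2\mathsf s_\lambda(r)e_\lambda(w). \tag{13}$$

### Sufficiency

The value of $\mathcal B_{f,p}$ is the unique $x$ for which $(1,f(x))$ is parallel to $\sum p_i(x_i)(1,f(x_i))$. The value of $\mathcal C_\gamma$ is the unique $x$ for which $\gamma^{(n-1)}(x)$ is parallel to $\gamma[x_1,\dots,x_n]$. So the linear and affine equivalences in Theorems 1–3 preserve the means.

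Let $n=2$. If $\gamma\sim e_\lambda\circ\varphi$, then (13) gives $\mathcal B_\gamma=\mathcal A_\varphi$. Suppose instead that $\gamma\approx E_\lambda\circ\varphi$, by an affine map with linear part $S$. Then $\gamma(x)-\gamma(y)$ is parallel to $Se_\lambda(\frac{\varphi(x)+\varphi(y)}2)$. Letting $y\to x$ shows that $\gamma'(x)$ is parallel to $Se_\lambda(\varphi(x))$. Hence $\mathcal C_\gamma=\mathcal A_\varphi$.

It remains to prove the necessity statements.

### Cauchy generators give convex arcs

Let $\gamma$ generate an $n$-variable Cauchy mean. For a tuple $\mathbf x=(x_3,\dots,x_n)$ of distinct points put $\gamma^{\mathbf x}(x)=\gamma[x,x_3,\dots,x_n]$. For $n=2$ this is $\gamma$ itself. The curve $\gamma^{\mathbf x}$ is continuous on $I$, and
$$\gamma^{\mathbf x}(x_1)-\gamma^{\mathbf x}(x_2)=(x_1-x_2)\,\gamma[x_1,\dots,x_n]. \tag{14}$$
Its first coordinate is injective, by the mean value theorem for divided differences.

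Suppose three of its points lie on a line of slope $z$. By Newton's interpolation formula, $\gamma_2-z\gamma_1$ minus some polynomial of degree at most $n-2$ has $n+1$ zeros, counted with multiplicities at most two. By Rolle's theorem, $\gamma_2^{(n-1)}-z\gamma_1^{(n-1)}$ has two distinct zeros, which is impossible. So $\gamma^{\mathbf x}$ is a convex arc.

In particular, **Theorem 1(c)** follows from Corollary 8.

### Proof of Theorem 1(a)

Apply Theorem A to $(\gamma,-\gamma)$ and $(\Gamma,-\Gamma)$ on $X=Y=I$. Condition (N) holds because $m(x,y)\ne m(x,x)$ for $y\ne x$.

In case (i), we have $\Gamma=S\gamma+e$ and $-\Gamma=-S\gamma+e$ for some $S\in GL_2(\mathbb R)$ and $e\in\mathbb R^2$. So $e=0$ and $\gamma\sim\Gamma$.

In case (ii), we have $Q(\gamma)\pm l(\gamma)+c=0$ for a quadratic form $Q$, a linear form $l$ and a constant $c$, not all zero. Since $\gamma$ takes infinitely many directions, $l=0$ and $c\ne0$. In suitable linear coordinates, $\gamma$ therefore lies on $\xi^2-\lambda\eta^2=1$ for some $\lambda\in\{-1,0,1\}$. Hence $\gamma\sim e_\lambda\circ\varphi$, with $\varphi$ continuous and injective. Likewise $\Gamma\sim e_\nu\circ\tilde\varphi$.

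Now $\mathcal A_\varphi=\mathcal A_{\tilde\varphi}$, so Jensen's equation gives $\tilde\varphi=c_1\varphi+c_2$ with $c_1\neq0$. Thus $\Gamma\sim e_{c_1^2\nu}\circ\varphi$. ∎

### Proof of Theorems 1(b) and 3(b)

Let $n\geq2$ and $\mathcal B_\gamma=\mathcal C_\Gamma$. Split $I$ at a point $t$ into $X$ and $Y$, as in Corollary 8. Fix $\mathbf x$ and put $w=\sum_{i\ge3}\gamma(x_i)$. By (14), Theorem A applies to the pairs
$$(\gamma|_X,\,-\gamma|_Y-w)\qquad\text{and}\qquad(\Gamma^{\mathbf x}|_X,\,\Gamma^{\mathbf x}|_Y).$$
Condition (N) holds for the second pair, and hence for the first. Alternative (i) would give $\gamma(t)=-\gamma(t)-w$ by continuity at $t$, which contradicts $\gamma_1>0$. So (ii) holds.

Let $n=2$. The convex arc $\Gamma$ lies on a conic, so $\Gamma\approx E_\nu\circ\varphi$. Therefore $\mathcal B_\gamma=\mathcal A_\varphi=\mathcal B_{e_0\circ\varphi}$. Theorem 1(a) and Jensen's equation give $\gamma\sim e_\lambda\circ\varphi$ for some $\lambda$.

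Let $n\ge3$, and suppose that $\gamma(X)$ is not contained in a line. By Section 6, the conic $Q$ containing the first pair is nondegenerate. So it is determined by $\gamma(X)$ and does not depend on $\mathbf x$. Varying $x_3$ gives two values $w\ne w'$. The conics $Q+w$ and $Q+w'$ both contain the infinite set $-\gamma(Y)$, so they coincide. But no nondegenerate conic is invariant under a nonzero translation.

Thus $\gamma(X)$ lies on a line for every $t$, and so does $\gamma(I)$. This line misses the origin. Hence $\gamma\sim(1,\varphi)$ and $\mathcal B_\gamma=\mathcal A_\varphi$. ∎

### Proof of Theorem 2

First let $n=2$. Apply Theorem A on $X=Y=I$ to
$$a=p_1(1,f),\quad b=-p_2(1,f),\quad A=q_1(1,g),\quad B=-q_2(1,g).$$
These pairs are admissible, as in the proof of Theorem 1(a). In both planes, the chords with $x=y$ pass through the origin and have distinct slopes. In case (i) it follows that $T(0)=0$, which is the required conclusion.

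Suppose that (i) fails. We show that $p_1=p_2$. The chords through the origin give $U(z,0)=0$ for all $z\in f(I)$. Pass to the parametrizations of Lemma 7. The nonconstant analytic functions $a_2/a_1$ and $b_2/b_1$ have at most countably many critical points. On a chord of slope $z$ through the origin, their derivatives are $(a^z)'/a_1$ and $(b^z)'/b_1$. So for all but countably many $z_0\in f(I)$, the point $(z_0,0)$ is the $\pi$-image of a regular point.

Near such a point, put $r=0$ and $u=0$ in (5). Since $U(z,0)=0$ and $st\ne0$, we get $U_{uu}(z,0)=0$. By (8), $k'(\mu(z,0))=0$ for $z$ near $z_0$. The zeros of $k'$ are isolated, so $\mu(z,0)$ is constant. As $\mu_z=-\sigma\delta$, this gives $\sigma(z_0,0)=0$, which says that $p_1=p_2$ at $f^{-1}(z_0)$. By continuity $p_1=p_2$ on $I$, and by symmetry $q_1=q_2$. This is the excluded case.

Now let $n\ge3$, and put $P=\sum p_j$ and $Q=\sum q_j$. Choose $i$ with $p_i\not\equiv P-p_i$. Set $x_i=x$ and all other variables equal to $y$. The two-variable result gives $S\in GL_2(\mathbb R)$ with $(Q,Qg)=S(P,Pf)$.

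The weights $\tilde q_j=p_jQ/P$ then satisfy $(\tilde q_j,\tilde q_jg)=S(p_j,p_jf)$. So $\mathcal B_{g,\tilde q}=\mathcal B_{f,p}=\mathcal B_{g,q}$. Setting $x_j=x$ and all other variables equal to $y\ne x$ gives
$$\frac{\tilde q_j(x)}{Q(y)-\tilde q_j(y)}=\frac{q_j(x)}{Q(y)-q_j(y)}.$$
Letting $y\to x$ gives $\tilde q_j=q_j$. ∎

### Proof of Theorem 3(a)

Let $m$ and $M$ be the slopes of the vectors $\gamma[x_1,\dots,x_n]$ and $\Gamma[x_1,\dots,x_n]$. Then $M=h\circ m$ for one injective function $h$. By (14), Corollary 8 applies to $\gamma^{\mathbf x}$ and $\Gamma^{\mathbf x}$ for each $\mathbf x$.

Suppose that $\Gamma^{\mathbf x}=S\gamma^{\mathbf x}+e$ for some $\mathbf x$, with $S$ invertible. Newton's formula shows that $\Gamma-S\gamma$ is a polynomial of degree at most $n-2$. So $\Gamma^{(n-1)}=S\gamma^{(n-1)}$, as required.

Otherwise, for every $\mathbf x$, the arcs are affine images of $E_\lambda\circ\varphi$ and $E_\nu\circ\varphi$ with $\lambda\neq\nu$. Let $S$ and $\tilde S$ be the linear parts of the two affine maps. All these data may depend on $\mathbf x$. Write $\varphi(x_1)=w+r$ and $\varphi(x_2)=w-r$.

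By (13), $m=\chi(w)$ is the slope of $Se_\lambda(w)$. Since $\det(e_\lambda,e_\lambda')=1$, we have
$$\chi'(w)=\frac{\det S}{(Se_\lambda(w))_1^2}\neq0.$$
The same formulas hold for $M$, with $\tilde S$ and $\nu$. Hence $h'(m)$ exists, and (13) and (14) give
$$K:=h'(m)\bigg(\frac{\Gamma_1[x_1,\dots,x_n]}{\gamma_1[x_1,\dots,x_n]}\bigg)^2=\frac{\det\tilde S}{\det S}\bigg(\frac{\mathsf s_\nu(r)}{\mathsf s_\lambda(r)}\bigg)^2=:G(r).$$

Both $K$ and $m$ are symmetric functions on tuples of distinct points. Let $K_i$ be the limit of the quotient $\Delta K/\Delta m$ of their increments when only $x_i$ varies. The formulas above show that $K_1$ and $K_2$ exist, and that
$$K_1=\frac{G'(r)}{\chi'(w)}=-K_2.$$
By symmetry, $K_i=-K_j$ for all $i\ne j$. Since $n\geq3$, we obtain $K_1=-K_2=K_3=-K_1$, so $K_1=0$.

Thus $G$ is constant on an interval, and by analyticity $\mathsf s_\nu/\mathsf s_\lambda$ is constant. But $\mathsf s_\nu(r)/\mathsf s_\lambda(r)=1+(\nu-\lambda)r^2/6+O(r^4)$ with $\nu\ne\lambda$. This contradiction completes the proof. ∎
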